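# A short proof of the non-positivity criterion for divisorial valuations of Hirzebruch surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo, Monserrat and Moreno-Ávila showed that one numerical inequality decides whether a divisorial valuation of a Hirzebruch surface is non-positive at infinity. The same inequality decides whether the cone of curves of the associated surface has the obvious generators. We give a short proof, in every characteristic, which treats special and non-special valuations together. The main step is to cut a fibre in two at a node. We also prove their criterion for negativity at infinity.

## 1. The theorems

Let $k$ be an algebraically closed field and let $p$ be a closed point of the Hirzebruch surface $\mathbb F_\delta$, $\delta\ge0$. Let $F_1$ be the fibre through $p$. Let $M_0$ be the section of self-intersection $-\delta$ (the one through $p$ if $\delta=0$), and put $M=M_0+\delta F_1$.

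A divisorial valuation $\nu$ centred at $p$ corresponds to a sequence of point blow-ups
$$Z=Z_n\to Z_{n-1}\to\dots\to Z_0=\mathbb F_\delta ,$$
with centres $p_i\in Z_{i-1}$ and exceptional curves $E_i\subset Z_i$. Put $E_0=F_1$. Then $p_1=p$, each $p_i$ lies on $E_{i-1}$, and $\nu=\operatorname{ord}_{E_n}$.

The valuation is *non-special* if $\delta>0$, $p\notin M_0$, and some integral curve $M_1\in|M|$ has a strict transform on $Z$ with negative self-intersection. Otherwise it is *special*. Such a curve $M_1$ is a section disjoint from $M_0$ whose strict transforms pass through $p_1,\dots,p_{\delta+1}$. It is unique because $M^2=\delta$. Put
$$(S,s)=\begin{cases}(M_0,-\delta)&\text{if $\nu$ is special,}\\ (M_1,\ \delta)&\text{if $\nu$ is non-special,}\end{cases}\qquad U=\mathbb F_\delta\setminus(F_1\cup S).$$
Thus $s$ is the self-intersection of $S$ on $\mathbb F_\delta$. One calls $\nu$ *non-positive at infinity* if $\nu(f)\le0$ for all nonzero $f\in\mathcal O(U)$. One calls it *negative at infinity* if $\nu(f)<0$ for all nonconstant $f\in\mathcal O(U)$.

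A curve and its strict transforms are denoted by the same letter. We write $F$, $S^*$ and $E_j^*$ for the total transforms of $F_1\subset Z_0$, $S\subset Z_0$ and $E_j\subset Z_j$. Let $b$, $c$ and $m_j$ be the respective coefficients of $E_n$ in these divisors. Equivalently, take a germ $\varphi$ at $p$ whose strict transform meets $E_n$ transversally at a general point. Then $b=(\varphi,F_1)_p$, $c=(\varphi,S)_p$ and $m_j=\operatorname{mult}_{p_j}\varphi$. Define
$$\Lambda=(c-sb)F+bS^*-\sum_{j=1}^n m_jE_j^* .$$
The standard local formula $\operatorname{vol}(\nu)^{-1}=\sum m_j^2$, recalled in the appendix, gives
$$\Lambda^2=2bc-sb^2-\operatorname{vol}(\nu)^{-1}.\tag{1}$$

**Theorem 1** ([GMM, Theorems 3.6 and 4.8]). *The following are equivalent.*

- (a) *$\nu$ is non-positive at infinity.*
- (b) *$\Lambda$ is nef.*
- (c) *$2bc-sb^2\ge\operatorname{vol}(\nu)^{-1}$.*
- (d) *The cone of curves $NE(Z)$ is generated by the classes of $F_1,S,M_0,E_1,\dots,E_n$.*

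**Theorem 2** ([GMM, Theorems 3.9 and 4.12]). *The following are equivalent.*

- (a′) *$\nu$ is negative at infinity.*
- (b′) *Either $2bc-sb^2>\operatorname{vol}(\nu)^{-1}$, or equality holds and the Iitaka dimension $\kappa(\Lambda)$ is $0$.*
- (c′) *$\Lambda\cdot C>0$ for the strict transform $C$ of every integral curve on $\mathbb F_\delta$ other than $F_1$ and $S$.*

In the notation of [GMM], the triple $(b,c,[\Lambda])$ is $(b_n,a_n,[\Lambda_n])$ in the special case and $(b_n,c_n,[\Delta_n])$ in the non-special case.

## 2. Earlier work and what is new

Both theorems are due to Galindo, Monserrat and Moreno-Ávila [GMM]. They extend the results of Galindo and Monserrat [GM] for $\mathbb P^2$.

The hard implication is (c)⇒(d). The proof in [GMM] finds generators of the dual of the proposed cone and shows that they all have non-negative square. It then uses the self-duality of the positive cone. The inequalities rest on a case analysis of the maximal contact values of consecutive valuations (Lemma 3.4 there). The non-special case also needs a facet enumeration, which produces four families of divisors, and further inequalities between these families (4.1–4.6 there). The later extension [GMM2] to general configurations again computes the dual cone and uses characteristic exponents. I know of no simpler proof of the full statement in the literature.

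The sign of a valuation on polynomials has also been studied on its own. Mondal [M] decides it over $\mathbb C$ using key forms. Favre–Jonsson [FJ], Jonsson [J] and Xie [X] relate it to skewness in the valuative tree. These sign criteria correspond to (a)⇔(c). For (d), one must also pass from $\nu$ to the valuations that precede it.

**What is new here is the proof.** Lemma 3 replaces the analysis of maximal contact values by one intersection computation. Proposition 4 then shows that the relevant dual divisors are effective, by checking one coefficient per blow-up. This makes the facet enumeration and its inequalities unnecessary. No value semigroups, continued fractions, key polynomials or coordinate charts appear. Beyond (1) and the intersection theory of blow-ups, Theorem 1 uses only that a nef divisor has non-negative square. Theorem 2 also uses the Hodge index theorem.

Two ingredients have antecedents. The basis dual to the boundary curves is a standard tool; see [J, §9] and [GMM, Proposition 3.3]. Identity (6) below is a form, normalised by the fibre, of the Favre–Jonsson rule for the change of skewness along an edge. It is also close in spirit to Borisov's determinant labels [B, §5]. We prove what we need of both.

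## 3. The dual basis

The *boundary* of $Z_i$ is $S\cup E_0\cup\dots\cup E_i$, and its complement is $U$. It has simple normal crossings, its dual graph is a tree, and its components form a basis of $\operatorname{Pic}Z_i$. These three properties hold on $Z_0$ and are preserved by blowing up a boundary point. A *boundary divisor* is an integral divisor supported on the boundary.

For each boundary component $D$ there is a boundary divisor $D^\vee$ that has intersection number $1$ with $D$ and $0$ with the other components. We write $L_i=E_i^\vee$. Indeed, on $Z_0$ we can take
$$S^\vee=F,\qquad L_0=S-sF .$$
On passing from $Z_{i-1}$ to $Z_i$, we pull back the old dual divisors, keep their names, and put
$$L_i=\sum_{D\ni p_i}D^\vee-E_i .\tag{2}$$
The sum runs over the one or two boundary components of $Z_{i-1}$ through $p_i$. The projection formula gives the required intersection numbers.

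It follows that a boundary divisor $G$ is determined by its intersection numbers with the boundary components, and that
$$D^\vee\cdot G=\text{the coefficient of $D$ in $G$}.\tag{3}$$
In particular, *$L_i^2$ is the coefficient of $E_i$ in $L_i$.* Also, $L_n$ has intersection numbers $b,c,m_j$ with the basis $F,S^*,E_j^*$ of $\operatorname{Pic}Z$. So does $\Lambda$, and hence
$$\Lambda=L_n .$$

The centres that lie on $S$ form an initial segment $p_1,\dots,p_r$, possibly with $r=0$. For $1\le j\le r$ we have $p_j=S\cap E_{j-1}$. So (2) gives, on $Z_j$,
$$L_j=L_0+\sum_{l=1}^j(F-E_l^*)=S+(j-s)F\qquad(0\le j\le r).\tag{4}$$

Put $e=\max(s,0)$. Then $e\le r$, and
$$\text{for } i>r,\ \text{ every boundary component through $p_i$ is some $E_j$ with } e\le j<i.\tag{5}$$
This is clear in the special case, where $e=0$. In the non-special case $e=\delta<r$. There $p_i$ lies over $p_{\delta+1}=S\cap E_\delta$, which is on none of $E_0,\dots,E_{\delta-1}$.

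## 4. Cutting the fibre

**Lemma 3.** *If $i>r$ and $L_i^2\ge0$, then $L_{i-1}^2\ge0$.*

*Proof.* If $E_{i-1}$ is the only boundary component through $p_i$, then $L_{i-1}^2=L_i^2+1$ by (2).

Otherwise $p_i=A\cap B$, where $A,B\ne S$ are boundary components of $Z_{i-1}$ and one of them is $E_{i-1}$. We work on $Z_{i-1}$. Deleting the edge $AB$ cuts the dual tree into two sides. Choose the names so that $S$ is on the side of $A$. Let $\alpha,\beta>0$ be the coefficients of $A,B$ in the fibre $F$, and let $G$ be the part of $F$ supported on the side of $B$.

On the side of $A$, the divisor $G$ meets only $A$, and $G\cdot A=\beta$. A component $D$ on the side of $B$ lies in the fibre, so $G\cdot D=-(F-G)\cdot D$. This equals $-\alpha$ if $D=B$, and $0$ otherwise. Therefore
$$G=\beta A^\vee-\alpha B^\vee .$$
By (3), $A^\vee\cdot G=0$ and $B^\vee\cdot G=\beta$. In terms of the integer $y=A^\vee\cdot B^\vee$, these two equations read
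$$(A^\vee)^2=\frac{\alpha}{\beta}\,y,\qquad (B^\vee)^2=\frac{\beta}{\alpha}\,(y-1).\tag{6}$$
By (2),
$$L_i^2=(A^\vee)^2+(B^\vee)^2+2y-1,$$
which would be negative if $y\le0$. So $y\ge1$, and both squares in (6) are non-negative. ∎

**Proposition 4.** *If $\Lambda^2\ge0$, then the boundary divisors $L_e,\dots,L_n$ are effective.*

*Proof.* For $e\le i\le r$ this follows from (4). Starting from $L_n=\Lambda$, Lemma 3 gives $L_i^2\ge0$ for all $i>r$.

Now let $i>r$ and suppose that $L_e,\dots,L_{i-1}$ are effective. By (2) and (5), the divisor $L_i+E_i$ on $Z_i$ is effective. So only the coefficient of $E_i$ in $L_i$ could be negative. That coefficient is $L_i^2\ge0$. ∎

## 5. Proof of Theorem 1

**(a)⇔(b).** For nonzero $f\in\mathcal O(U)$, let $C_f$ be the closure in $Z$ of its zero divisor on $U$. Then $\operatorname{div}f-C_f$ is a boundary divisor in which $E_n$ has coefficient $\nu(f)$. By (3),
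$$\Lambda\cdot C_f=-\nu(f).\tag{7}$$
Every integral curve not in the boundary is linearly equivalent to a boundary divisor, so it equals some $C_f$. Since $\Lambda=E_n^\vee$ is non-negative on the boundary components, (7) proves the equivalence.

**(b)⇒(c).** A nef divisor has non-negative square. Apply (1).

**(c)⇒(d).** Each $D^\vee$ is linearly equivalent to an effective divisor supported on the union of the boundary and $M_0$. This is clear for $S^\vee=F$, and Proposition 4 gives it for $L_j$ with $j\ge e$. If $j<e$, then $\nu$ is non-special and $L_0\sim M_0$. The first equality in (4) then gives the claim, because each $F-E_l^*$ is effective.

Let $C\neq M_0$ be an integral curve not in the boundary. By the claim, $D^\vee\cdot C\ge0$ for all $D$. By (3),
$$C\sim\sum_D(D^\vee\cdot C)\,D .$$
Thus the class of $C$ is a non-negative integral combination of the boundary components.

**(d)⇒(b).** As $\Lambda$ is non-negative on the boundary components, we only need $\Lambda\cdot M_0\ge0$ in the non-special case. There $M_0$ is disjoint from $S,E_1,\dots,E_n$. By (4), $L_j\cdot M_0=j-\delta\ge0$ for $e\le j\le r$. By (2), (5) and induction, $L_i\cdot M_0\ge0$ for all $i>r$ as well. ∎

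## 6. Proof of Theorem 2

If $f\in\mathcal O(U)$ is nonconstant, then $C_f\ne0$, because the boundary components are independent in $\operatorname{Pic}Z$. So (7) gives (a′)⇔(c′).

Each of (a′) and (b′) implies $\Lambda^2\ge0$, the first by Theorem 1. We may therefore assume this inequality. Then $\Lambda$ is an effective boundary divisor by Proposition 4, so $\kappa(\Lambda)\ge0$. It remains to show that (a′) fails if and only if $\Lambda^2=0$ and $\kappa(\Lambda)>0$.

Suppose that $\Lambda^2=0$ and $\kappa(\Lambda)>0$. Then $\operatorname{div}f+t\Lambda\ge0$ for some integer $t>0$ and some nonconstant rational function $f$. This function is regular on $U$. The coefficient of $E_n$ in $\Lambda$ is $\Lambda^2=0$, so $\nu(f)\ge0$ and (a′) fails.

Conversely, let $f\in\mathcal O(U)$ be nonconstant with $\nu(f)\ge0$. Its polar divisor $P$ on $Z$ is a nonzero boundary divisor that does not contain $E_n$, so $P\cdot\Lambda=0$. Moreover $P^2\ge0$, since $P$ is linearly equivalent to the zero divisor of $f$ and shares no component with it.

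The intersection form is thus positive semidefinite on the span of $P$ and $\Lambda$. By the Hodge index theorem [H, V.1.9], the form on $\operatorname{Pic}Z\otimes\mathbb R$ has signature $(1,n+1)$, so this span is a line. Hence $P=t\Lambda$. The number $t=P\cdot E_n$ is an integer, and it is positive because both divisors are effective and nonzero. It follows that $\Lambda^2=0$. Since $1$ and $f$ lie in $H^0(Z,t\Lambda)$, we also have $\kappa(\Lambda)>0$. ∎

## Appendix: the volume formula

The formula $\operatorname{vol}(\nu)^{-1}=\sum m_j^2$ is classical and is taken as known in [GMM]. We used it only to write (1). For completeness, here is a derivation.

Let $R=\mathcal O_{\mathbb F_\delta,p}$ and $\mathcal P_a=\{f\in R:\nu(f)\ge a\}$. By definition,
$$\operatorname{vol}(\nu)=\lim_{a\to\infty}\frac{2\dim_kR/\mathcal P_a}{a^2}.$$
Put $W=\sum m_jE_j^*$ and $\mu=\sum m_j^2$. The coefficient of $E_n$ in $W$ is $\mu$. Since $\Lambda=L_n$, we have $W\cdot E_n=-1$ and $W\cdot E_j=0$ for $1\le j<n$.

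Let $t$ be a positive integer and let $f\in\mathcal P_{t\mu}$ be nonzero. Let $V$ be the exceptional part of $\operatorname{div}f$. The negative part $N$ of $V-tW$ does not contain $E_n$, so
$$-N^2\le(V-tW)\cdot N=V\cdot N\le0 .$$
Negative definiteness on the exceptional curves gives $N=0$. Hence $\mathcal P_{t\mu}$ is the ideal defined by the condition $V\ge tW$.

The Hoskin–Deligne formula [HS, Chapter 14] says that the ideal so defined by a divisor $\sum w_jE_j^*$, non-positive on every exceptional curve, has colength $\sum w_j(w_j+1)/2$. Taking $w_j=tm_j$ and letting $t\to\infty$ gives $\operatorname{vol}(\nu)=1/\mu$.

## References

[B] A. Borisov, *On resolution of compactifications of unramified planar self-maps*, arXiv:1110.5118.

[FJ] C. Favre and M. Jonsson, *Eigenvaluations*, Ann. Sci. École Norm. Sup. 40 (2007); arXiv:math/0410417.

[GM] C. Galindo and F. Monserrat, *The cone of curves and the Cox ring of rational surfaces given by divisorial valuations*, Adv. Math. 290 (2016); arXiv:1402.4257.

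[GMM] C. Galindo, F. Monserrat and C.-J. Moreno-Ávila, *Non-positive and negative at infinity divisorial valuations of Hirzebruch surfaces*, Rev. Mat. Complut. 33 (2020); arXiv:1811.10888. Numbering follows the arXiv version.

[GMM2] C. Galindo, F. Monserrat and C.-J. Moreno-Ávila, *The cone of curves and the Cox ring of rational surfaces over Hirzebruch surfaces*, arXiv:2401.07281.

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[HS] C. Huneke and I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.

[J] M. Jonsson, *Dynamics on Berkovich spaces in low dimensions*, arXiv:1201.1944.

[M] P. Mondal, *How to determine the sign of a valuation on $\mathbb C[x,y]$?*, arXiv:1301.3172.

[X] J. Xie, *Intersection of valuation rings in $k[x,y]$*, arXiv:1403.6052.
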